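\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,booktabs}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\qopt}{{\rm QOPT}}
\newcommand{\spe}{{\rm SPE}}
\newcommand{\hx}{\hat x}\newcommand{\hy}{\hat y}
\newcommand{\hv}{\hat v}\newcommand{\hb}{\hat b}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}[theorem]{Property}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Ordering the Firms in Sequential Matching Games:\\ A Dichotomy for Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a job market in which firms hire one after another, and each worker must accept or reject each offer at once and for good.
Kawase, Yamaguchi, and Yokoi showed that the offers can always be scheduled so that the subgame perfect equilibrium yields the worker-optimal stable matching.
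Their schedule interleaves the offers of different firms, and they conjectured that it is enough to order the firms.

We disprove this conjecture and determine exactly for which lengths of preference lists it holds.
If all firms, or all workers, have lists of length at most three, then a suitable order exists and can be found in polynomial time.
In contrast, there is a market with lists of length at most four in which every order of the firms leads to an unstable matching.
\end{abstract}

\section{Introduction}
Consider a market in which each firm has one vacancy and its own hiring season.
During its season, a firm approaches its candidates in order of preference until one of them accepts.
A worker can neither hold an offer nor return to one that she has declined.
All preferences and the calendar are common knowledge, so the workers play a game of perfect information.
This game has a unique subgame perfect equilibrium (SPE).
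It is the \emph{position-based} case of the \emph{sequential matching game} of Kawase, Yamaguchi, and Yokoi~\cite{KYY}, whose general model also allows the offers of different firms to be interleaved.

The outcome depends on the calendar.
The following variant of the examples in~\cite{KYY} shows the effect on which our counterexample is built.

\begin{example}\label{ex:intro}
There are four firms and three workers, with the following lists (best first):
\begin{align*}
&p_1:\ q_1 && q_1:\ p_4,\ p_1,\ p_3\\
&p_2:\ q_2 && q_2:\ p_3,\ p_2\\
&p_3:\ q_1,\ q_2,\ q_3 && q_3:\ p_3,\ p_4.\\
&p_4:\ q_3,\ q_1
\end{align*}
The only stable matching is $\{(p_1,q_1),(p_3,q_2),(p_4,q_3)\}$.
Let the firms move in the order $p_1,p_2,p_3,p_4$, and suppose that $q_1$ rejects $p_1$.
If $q_2$ now rejects $p_2$, then $q_1$ has no hope of $p_4$ and takes $p_3$, which leaves $q_2$ unemployed.
Hence $q_2$ accepts $p_2$, after which $q_3$ obtains $p_3$ and $q_1$ obtains $p_4$.
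Thus $q_1$ profits from a threat that she never carries out, and the outcome is unstable.
Under the order $p_2,p_1,p_3,p_4$, the outcome is the stable matching.
\end{example}

\subsection*{Order Design by Hiring Seasons}
Can a regulator always choose the calendar so that the outcome is stable?
Kawase et al.~\cite[Theorem~1.4]{KYY} proved that some order of the \emph{offers} yields the worker-optimal stable matching.
In their construction a firm may have to interrupt its search and resume it later.
They conjectured that an order of the \emph{firms} suffices~\cite[Conjecture~5.11]{KYY}.

We settle the conjecture for all bounds on the list lengths.
An \emph{$(s,t)$-instance} is a market in which every firm lists at most $s$ workers and every worker lists at most $t$ firms; we allow $s=\infty$ and $t=\infty$.

\begin{theorem}\label{thm:main}
If $s\le3$ or $t\le3$, then every $(s,t)$-instance has an order of the firms whose SPE outcome is the worker-optimal stable matching, and such an order can be found in polynomial time.
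Otherwise, there is an $(s,t)$-instance in which the SPE outcome is unstable for every order of the firms.
\end{theorem}

This threshold differs from the one for predicting the outcome.
By the dichotomy of~\cite[Theorems~1.3 and~4.1]{KYY}, the equilibrium under a given order can be computed in polynomial time if $s\le2$ or $t\le2$, and the problem is PSPACE-complete otherwise.
Hence, for lists of length three, a good order of the firms is easy to design although a given one is hard to evaluate.

We prove the positive part in Section~\ref{sec:positive}, with one construction for each side of the market.
Section~\ref{sec:negative} gives a $(4,4)$-instance with $59$ firms and $60$ workers.
We show that any order leading to its unique stable matching must satisfy certain precedence constraints, and that under these constraints the very first offer is rejected.

\subsection*{Related Work}
The closest results are those of~\cite{KYY}.
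They show that every order works when $s\le2$, and they characterize the equilibrium when $t\le2$.
They also prove the conjecture when every matched firm has its first choice in the worker-optimal stable matching.
For a different sequential game, Suh and Wen~\cite{SW} showed that every order of moves yields the stable matching under a condition that makes it unique.
Haeringer and Wooders~\cite{HW} studied irrevocable offers made in synchronous stages.

We use two classical ideas from the theory of stable matchings~\cite{GS}.
One is that the worker-optimal stable matching admits no rotation in favor of the workers (see~\cite{GI}).
The other is Kesten's observation~\cite{Kesten} that a single worker can obstruct an exchange among others, which her departure then makes possible.

\section{Preliminaries}
\subsection{Model}
An \emph{instance} $I$ consists of finite sets of firms and workers, a set of acceptable pairs $(p,q)$, and, for each agent, a strict list of its acceptable partners.
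Being unmatched is worse than any acceptable partner.
A \emph{position order} is a linear order on the firms, and we write $p<p'$ if $p$ comes first.
In its \emph{turn}, a firm makes offers to the unmatched workers on its list, best first, until one accepts or the list ends.

An instance with a position order is a \emph{game}.
For a game $G$ and a pair $e$, the game $G-e$ is obtained by deleting $e$, and the \emph{contraction} $G/e$ by removing both members of $e$.
We use the same notation for sets of pairs.
If $e$ is the first offer, then rejection leads to $G-e$ and acceptance to $G/e$.
The two moves give the worker different partners, so backward induction determines a unique \emph{equilibrium move}.
The resulting matching is denoted by $\spe(G)$.

During a play, a worker is \emph{free} until she is matched.
A firm is \emph{pending} until its turn ends, and is \emph{gone} afterwards.
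Contracted pairs count as matched.
Lists always refer to the offers that are still possible, and a worker \emph{heads} a firm if she is first on its list.

\begin{property}[cf.~{\cite[Lemma~5.5]{KYY}}]\label{pr:secure}
If, at some moment of an equilibrium play, a worker receives an offer from $p$ or heads $p$, then she ends with $p$ or a better firm.
\end{property}
Indeed, she can secure $p$ by rejecting all other offers.
We use this property constantly and without reference.

\subsection{Reducing a Game}
A matching $M$ is \emph{closed} if, for every $(p,q)\in M$, the firm $p$ is the first choice of $q$, and $M$ covers every worker above $q$ on the list of $p$.
The case $|M|=1$ of the next lemma is~\cite[Proposition~5.6]{KYY}.

\begin{lemma}\label{lem:closed}
If $M$ is closed in $G$, then $\spe(G)=M\cup\spe(G/M)$.
\end{lemma}
\begin{proof}
We use induction on the number of pairs. Let $e=(p,q)$ be the first offer.
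If $e\in M$, then $q$ accepts, and $M\setminus\{e\}$ is closed in $G/e$.
If $e\notin M$ and $M$ covers $q$, then $q$ obtains her first choice in $G-e$, so she rejects, and $(G-e)/M=G/M$.
If $M$ does not cover $q$, then it does not cover $p$, because $q$ heads $p$.
Then $M$ is closed in both $G-e$ and $G/e$, and $e$ is also the first offer of $G/M$.
By induction, $q$ makes the same move in $G$ and in $G/M$.
\end{proof}

A pair is \emph{forced} if it is removed in some sequence of contractions of closed matchings of size one.
In particular, an offer from a worker's first choice is forced.

A set $S$ of workers is \emph{subordinate} if, on the list of every firm, the workers outside $S$ precede those in $S$.

\begin{lemma}\label{lem:sub}
Let $S$ be subordinate in $G$.
Let $G_1$ be the game with $S$ removed, and let $G_2$ be the game on $S$ and the firms unmatched in $\spe(G_1)$.
Then $\spe(G)=\spe(G_1)\cup\spe(G_2)$.
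\end{lemma}
\begin{proof}
We use induction, and let $(p,q)$ be the first offer.
If $q\notin S$, then rejection gives her the same partner in $G$ and in $G_1$, so she makes the same move in both.
If $q\in S$, then $p$ lists only members of $S$.
Thus her move does not affect $G_1$, and $(p,q)$ is the first offer of $G_2$.
By induction she makes the same move in $G$ and in $G_2$.
\end{proof}

A move is \emph{sound} unless it rejects a forced pair, or accepts an offer while the worker heads a firm that she prefers.
Equilibrium moves are sound.

\begin{lemma}\label{lem:prune}
If no play consisting of sound moves matches a pair in $F$, then $\spe(G)=\spe(G-F)$.
\end{lemma}
\begin{proof}
The hypothesis is preserved by sound moves, so we may use induction.
Let $e$ be the first offer.
If $e\in F$, it is rejected.
Forced pairs lie in $\spe(G)$, so they avoid $F$ and remain forced in $G-F$.
Hence, if $e$ is forced, it is accepted in both games.
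In the remaining case rejection is sound and has the same outcome in both games, so the equilibrium move is again the same.
\end{proof}

A \emph{plan} is a sequence of moves from a game $G$ to one of its subgames.
Its \emph{outcome} is the matching obtained by continuing with equilibrium moves.
Backward induction along the plan gives the following.

\begin{lemma}\label{lem:plan}
Suppose that each move of a plan is an equilibrium move or rejects a firm that is worse than the worker's partner in the outcome.
Then the outcome is $\spe(G)$.
\end{lemma}

\subsection{Stability}
A matching is \emph{stable} if no acceptable pair prefer each other to their partners.
Let $\mu=\qopt(I)$ be the stable matching that is best for all workers; it can be computed in polynomial time~\cite{GS}.
We call $\mu(q)$ the \emph{own firm} of $q$.
A worker $q$ \emph{envies} $p$ if she prefers $p$ to her situation in $\mu$, and she \emph{gains} in a matching if she obtains a firm that she envies.
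She \emph{threatens} $p$ if $p$ prefers her to its situation in $\mu$.
By stability, she cannot both envy and threaten the same firm.

For an envied firm $p$, let $\beta(p)$ be the best worker on its list who envies it.
If $\beta(p)$ is matched in $\mu$, put $\phi(p)=\mu(\beta(p))$.

\begin{property}\label{pr:acyclic}
The partial map $\phi$ has no cycle.
\end{property}
\begin{proof}
Otherwise, give each firm $p$ on a cycle the worker $\beta(p)$.
Some workers gain and none loses.
In a blocking pair $(p,q)$ of the new matching, $q$ would envy $p$; but no firm prefers such a worker to its new partner.
This contradicts the optimality of $\mu$.
\end{proof}

Given a position order and a firm $p$ matched in $\mu$, let $G_p$ be the subgame in which all earlier firms are matched as in $\mu$ and $p$ is about to make its offer to $\mu(p)$.

\section{Ordering the Firms for Short Lists}\label{sec:positive}
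In this section we prove the first half of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:positive}
For any $(3,\infty)$- or $(\infty,3)$-instance $I$, a position order with SPE outcome $\qopt(I)$ can be found in polynomial time.
\end{theorem}

Nobody envies a firm that is unmatched in $\mu$.
If we place such firms in front of a suitable order for the others, then all their offers are rejected by Lemma~\ref{lem:plan}.
We therefore assume that $\mu$ matches every firm.
Apart from this, we use only the stability of $\mu$ and Property~\ref{pr:acyclic}.
By Lemma~\ref{lem:plan}, it suffices to find an order under which $\mu(p)$ accepts in $G_p$ for every $p$.
This holds in particular if nobody gains in $\spe(G_p)$.
Both constructions below clearly run in polynomial time.

A worker \emph{leaves early} if she accepts a firm worse than her own firm before her own firm makes its offer to her.

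\begin{lemma}\label{lem:gainers}
Let $W$ be the set of workers who gain in $\spe(G_p)$, and let $P'$ be the set of firms that they obtain.
If no worker whose own firm is envied leaves early, then $W=\mu(P')$.
\end{lemma}
\begin{proof}
Each $p'\in P'$ goes to a worker below $\mu(p')$.
Thus $\mu(p')$ rejects $p'$ or is matched before its offer, and in both cases she gains.
Hence $\mu(P')\subseteq W$, and the two sets have the same size.
\end{proof}

\subsection{Short Lists of Firms}
Suppose that every firm lists at most three workers.
Let $K$ be the set of firms envied by two workers, and let $D$ be the set of firms that are both envied and threatened.
A firm in $K$ lists only its partner and its two enviers.
A firm in $D$ lists one threatener, its partner, and one envier.

Form a digraph on $D$ with an arc $p\to p'$ whenever $\mu(p)$ threatens $p'$.
Its in-degrees are at most one, so its cycles are disjoint.
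Delete one arc from each cycle.
We order the firms as follows:
\begin{enumerate}
\item the firms in $K$, with $p$ before $\phi(p)$ whenever both lie in $K$;
\item the firms in $D$, so that all remaining arcs point forward;
\item all other firms.
\end{enumerate}

\begin{claim}
In the equilibrium play of any $G_p$, no worker whose own firm is envied leaves early.
\end{claim}
\begin{proof}
If her own firm is not threatened, then she heads it.
Otherwise it lies in $D$.
A firm that she ranks below it does not lie in $K$, and lies in $D$ only if she threatens it.
Hence such a firm comes later than her own firm, unless it is the head of a deleted arc.

So let $p_1<\dots<p_k$ be a cycle with deleted arc $p_k\to p_1$, and put $q_i=\mu(p_i)$.
Suppose that $q_k$ rejects an offer from $p_1$.
We show by induction on $i$ that $q_i$ then ends with $p_i$ or better.
The only threatener of $p_i$ does not take it: for $i=1$ she has just rejected it, and for $i>1$ this is the induction hypothesis.
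Also, $q_i$ has no other opportunity to leave early.
Thus she gains or receives the offer of $p_i$.
The case $i=k$ shows that rejecting $p_1$ is the equilibrium move.
\end{proof}

Let $W$ and $P'$ be as in Lemma~\ref{lem:gainers}, and let $p'\in P'$.
We show that $\beta(p')\in W$.
This is clear if she receives the offer of $p'$.
Otherwise $p'$ goes to a second envier, so $p'\in K$, and $\beta(p')$ has accepted an earlier firm, which also lies in $K$.
That firm is not her own, because $\phi(p')$, if defined, comes after $p'$.
Hence she envies it.
Since $W=\mu(P')$, the map $\phi$ is defined on $P'$ and sends $P'$ into itself.
Property~\ref{pr:acyclic} gives $P'=\emptyset$, as required.

\subsection{Short Lists of Workers}
Suppose that every worker lists at most three firms.
A \emph{follower} is a worker who envies some firm and threatens some firm.
Her list consists of these two firms and her own.
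We use induction on the number of firms.

\paragraph{Case 1: there is a cycle of followers.}
That is, there are followers $q_i=\mu(p_i)$ $(i=1,\dots,k)$ such that $q_i$ envies $p_{i+1}$, where $p_{k+1}=p_1$.
Removing these workers and firms does not change $\beta$ on the other firms.
We schedule $p_1,\dots,p_k$ first, followed by an order for the smaller instance.

Suppose that $q_i$ rejects in $G_{p_i}$, and so obtains $p_{i+1}$.
We show by induction that $q_j$ obtains $p_{j+1}$ for $i<j\le k$.
Since $p_j$ goes to $q_{j-1}$, the worker $q_j$ rejects it or is matched earlier.
She cannot leave early, because $p_i$ has already approached its threateners and $p_{i+1},\dots,p_{j-1}$ go to others.
Hence she gains.

In particular $q_k$ obtains $p_1$, so $i=1$ and the $k$ firms go to the $k$ followers.
The rest of the game is the smaller game, in which nobody gains.
By Property~\ref{pr:acyclic}, however, some $\beta(p_j)$ lies outside the cycle.
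She receives the offer of $p_j$ and therefore gains, a contradiction.

\paragraph{Case 2: there is no such cycle.}
Make the own firm of each follower a child of the firm that she envies.
This partitions the firms into rooted trees.
For a root $r$, let $r^+$ be the first root among $\phi(r),\phi^2(r),\dots$, if there is one.
Each earlier term of this sequence is a child of its predecessor.
By Property~\ref{pr:acyclic}, the map $r\mapsto r^+$ has no cycle.
We schedule the trees one after another, with the tree of $r$ before that of $r^+$, and with parents before children.

\begin{claim}
In the equilibrium play of any $G_p$, nobody leaves early.
\end{claim}
\begin{proof}
Consider the play in which all workers make equilibrium moves, except that they reject instead of leaving early.
A worker who threatens some firm envies no pending firm when her own firm approaches her, so she accepts it.
Thus no firm goes to a threatener, and every worker matched in $\mu$ either gains first or receives the offer of her own firm.
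Suppose that the play contains a non-equilibrium move, and take the last one.
The rest is an equilibrium play, in which the mover ends with her own firm or better.
So her rejection was the equilibrium move after all.
\end{proof}

Suppose that $P'\neq\emptyset$ in Lemma~\ref{lem:gainers}.
A follower who gains takes the parent of her own firm, so $P'$ contains a root.
Let $r$ be the latest root in $P'$.
Follow the sequence $r,\phi(r),\dots$, and let $p'\in P'$ be a term in the tree of $r$.
The own firm of $\beta(p')$, if any, is a child of $p'$ or is $r^+$, so it comes after $p'$.
As she does not leave early, she gains before the turn of $p'$ or receives its offer.
Hence $\beta(p')\in W$, so $\phi(p')$ is defined and lies in $P'$.
It follows that $r^+$ exists and lies in $P'$, contrary to the choice of $r$.
This completes the proof of Theorem~\ref{thm:positive}.

\section{Impossibility for Lists of Length Four}\label{sec:negative}
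We now prove the second half of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:negative}
There is a $(4,4)$-instance whose SPE outcome is unstable for every position order.
\end{theorem}

\subsection{Constructing the Instance}
The instance has two \emph{ladders} $x$ and $y$, and one further worker $z$.
Ladder $x$ consists of workers $x_i$ and firms $\hx_i$ $(1\le i\le30)$.
Ladder $y$ consists of workers $y_i$ and firms $\hy_i$ $(0\le i\le28)$.
The letter $v$ stands for either ladder.
Each ladder has three \emph{traps}
\[(k,w)\in\{(6,11),\ (15,27),\ (20,25)\},\]
and from now on $k$ denotes one of $6,15,20$.
Table~\ref{tab} gives the lists.

\begin{table}[ht]
\centering
\begin{tabular}{l r@{\ }l @{\qquad} r@{\ }l}
\toprule
&\multicolumn{2}{l}{Workers}&\multicolumn{2}{l}{Firms}\\
\midrule
Default&$v_i$:&$\hv_{i-1},\hv_{i+1},\hv_i$&$\hv_i$:&$v_i,v_{i+1},v_{i-1}$\\
\midrule
Traps&$v_{k-1}$:&$\hv_{k-2},\hv_{k+1},\hv_k,\hv_{k-1}$&$\hv_{k-1}$:&$v_{k+1},v_{k-1},v_k,v_{k-2}$\\
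&$v_k$:&$\hv_{k-1},\hv_k,\hv_{k+1}$&$\hv_k$:&$v_w,v_k,v_{k+1},v_{k-1}$\\
&$v_{k+1}$:&$\hv_k,\hv_{k+2},\hv_{k+1},\hv_{k-1}$&$\hv_{k+1}$:&$v_k,v_{k+1},v_{k+2},v_{k-1}$\\
&$v_w$:&$\hv_{w-1},\hv_{w+1},\hv_w,\hv_k$\\
\midrule
Special&$x_1$:&$\hx_2,\hy_{28},\hx_1,\hy_{25}$&$\hx_1$:&$x_1,x_2,z$\\
&$x_2$:&$\hx_1,\hx_3,\hx_2,\hy_{27}$&$\hy_0$:&$y_0,y_1,x_{28},x_{29}$\\
&$y_0$:&$\hx_{30},\hy_{28},\hy_0,\hx_{25}$&$\hy_1$:&$y_1,y_2,x_{29}$\\
&$y_1$:&$\hy_2,\hy_0,\hy_1,\hx_{27}$&$\hx_{11}$:&$x_{30},x_{11},x_{12},x_{10}$\\
&$y_2$:&$\hy_1,\hy_3,\hy_2,\hx_{30}$&$\hx_{25}$:&$y_0,x_{25},x_{26},x_{24}$\\
&$x_{28}$:&$\hx_{27},\hx_{29},\hx_{28},\hy_0$&$\hx_{27}$:&$y_1,x_{27},x_{28},x_{26}$\\
&$x_{29}$:&$\hy_1,\hy_0,\hx_{28},\hx_{29}$&$\hx_{28}$:&$x_{28},x_{29},x_{27},z$\\
&$x_{30}$:&$\hx_{29},\hx_{30},\hx_{11}$&$\hx_{30}$:&$y_2,x_{30},z,y_0$\\
&$y_{27}$:&$\hy_{26},\hy_{27},\hy_{15}$&$\hy_{25}$:&$x_1,y_{25},y_{26},y_{24}$\\
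&$y_{28}$:&$\hy_{27},\hy_{28}$&$\hy_{27}$:&$x_2,y_{27},y_{28},y_{26}$\\
&$z$:&$\hx_1,\hx_{28},\hx_{30},\hy_{28}$&$\hy_{28}$:&$y_{28},z,x_1,y_0$\\
\bottomrule
\end{tabular}
\caption{The preference lists, best first. A lower block overrides a higher one.}\label{tab}
\end{table}

We say that $v_i$ \emph{shifts} if she obtains $\hv_{i-1}$, and that $x_{29}$ \emph{collects} if she obtains $\hy_0$ or $\hy_1$.
The workers $x_1,x_2,y_0,y_1,y_2$ are the \emph{sources}, and $x_1$ and $y_0$ are the \emph{leaves}.
The last choice of a source is her \emph{entry}.
Each source heads both her entry and the firm with her name.
The top firms $\hx_{30}$ and $\hy_{28}$ are the \emph{prizes}.

The idea is as follows.
Each ladder has to be scheduled roughly from the bottom up, so the first offer goes to a source.
If she rejects it, a vacancy climbs her ladder as the workers shift.
Her threat to take her entry drives a worker of the other ladder into a trap, as in Example~\ref{ex:intro}, and this creates a second vacancy.
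The worker $z$ can absorb only one of the two vacancies, and the leaf takes the other.
The remaining special pairs keep other workers from spoiling this course of events.

\begin{lemma}\label{lem:unique}
The matching $\mu$ consisting of all pairs $(\hv_i,v_i)$ is the only stable matching.
\end{lemma}
\begin{proof}
A worker listed above $v_i$ by $\hv_i$ ranks $\hv_i$ below her own firm, so $\mu$ is stable.
In any stable matching, $v_i$ does at least as well as in $\mu$ unless $\hv_i$ goes to a threatener.
We apply this to the sources, to $x_{30}$, and to $v_w$, $v_k$, $v_{k+1}$, in this order.
It shows that no firm goes to a threatener, so no worker is worse off than in $\mu$.
If some $v_i$ gains, then the worker right after her on the list of $\hv_i$ must also gain, or they would block.
That worker is $v_{i+1}$ or, at the top, $z$.
Hence $z$ is matched, and $60$ workers are matched to $59$ firms, which is impossible.
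\end{proof}

For the rest of this section, we fix a position order and assume, for a contradiction, that its SPE outcome is $\mu$.

\subsection{Constraints on the Position Order}
For $i\ge3$, put $C_i=\{i-2,i-1\}$, except that $C_{k+2}=\{k-1,k,k+1\}$.
We will prove the following in both ladders:
\begin{equation}
\text{$\hv_i$ is preceded by some $\hv_j$ with $j\in C_i$.}\tag{L$_i$}
\end{equation}
If (L$_i$) holds for all $i\le n$, then induction gives the \emph{ladder rule}: for $j\ge1$ with $j\notin\{6,15,20\}$, the earlier of $\hv_j$ and $\hv_{j+1}$ precedes all of $\hv_{j+2},\dots,\hv_n$.

\begin{lemma}\label{lem:lock}
{\rm(L$_i$)} holds for $3\le i\le28$.
\end{lemma}
\begin{proof}
Let $i$ be the least index for which it fails in ladder $v$.
Put $l=\min C_i$, let $\hv_j$ be the earliest firm with $j\in C_i$, and let $G=G_{\hv_j}$.
In $G$, the pair $(\hv_i,v_i)$ is already matched, and the outcome agrees with $\mu$.

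If $i\ge6$, we first simplify $G$.
Here $j\ge4$, so $\hv_2$ or $\hv_3$ is gone together with its partner.
Let $S$ be the set of free workers among $v_3,\dots,v_{i-1}$.
A firm in $\mu(S)$ lists a free worker outside $S$ only as its threatener.
A pending firm outside $\mu(S)$ lists a member of $S$ only if $i=k$ and the firm is $\hv_{k+1}$, where $v_{k-1}$ is last.
Thus $S$ is subordinate, and by Lemma~\ref{lem:sub} we may replace $G$ by the game on $S$ and $\mu(S)$.
Now, for every $i$, the remaining threateners of the firms indexed by $C_i$ are themselves indexed by $C_i$, except possibly $v_k$ when $i=k+3$.

Suppose that $j=l$.
If $v_l$ rejects, then $v_{l+1}$ accepts; if $i=k+2$, the pair $(\hv_k,v_{k+1})$ is then forced.
After this, $v_l$ heads $\hv_{i-1}$, which she envies.
So she gains by rejecting, a contradiction.

Suppose that $j\ne l$.
Then $j=l+1$; for $i=k+2$ this follows from (L$_{k+1}$).
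If $l\ge2$, then (L$_j$) shows that $\hv_{l-1}$ is gone, unless $i=k+3$ and $\hv_{k-1}$ is gone instead.
In the latter case $(\hv_k,v_k)$ is forced, and we contract it.
So in all cases, including $l=1$, the first choice of $v_l$ is $\hv_{i-1}$.
This pair and the shifts of $v_{l+1},\dots,v_{i-1}$ form a closed matching, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:up}
For $i\in\{1,2,8,12,17,22\}$, no play consisting of sound moves matches $v_i$ with $\hv_{i+1}$.
\end{lemma}
\begin{proof}
Consider the turn of the earlier of $\hv_i$ and $\hv_{i+1}$.
By the ladder rule, $v_{i+1}$ and $v_{i+2}$ are free when it begins; note that $v_2$ does not accept her entry while she heads $\hv_2$.
If it is the turn of $\hv_{i+1}$, then $v_{i+2}$ is approached before $v_i$ and would accept.
If it is the turn of $\hv_i$ and $v_i$ does not take it, then $v_{i+1}$ does.
From then on $v_{i+2}$ heads her first choice $\hv_{i+1}$, and she obtains it.
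\end{proof}

By Lemma~\ref{lem:prune}, \emph{we delete these pairs from now on}.
Thus a leaf gains exactly when she obtains a prize, and any other source gains exactly when she shifts.

\begin{lemma}\label{lem:28}
Suppose that $x_{28}$ is free and has rejected $\hx_{28}$, that $x_{27}$ is matched and $\hx_{27}$ is pending, and that $y_1$ is matched or heads $\hy_1$.
Then $x_{28}$ gains in equilibrium.
\end{lemma}
\begin{proof}
The worker $y_1$ does not take $\hx_{27}$.
So $x_{28}$ gains unless she accepts $\hy_0$ before the turn of $\hx_{27}$.
But $\hy_0$ approaches her only if $y_1$ is matched, and then she heads $\hx_{27}$.
\end{proof}

\begin{lemma}
{\rm(L$_{29}$)} and {\rm(L$_{30}$)} hold in ladder $x$.
\end{lemma}
\begin{proof}
If (L$_i$) fails, let $\hx_j$ be the earlier firm with $j\in C_i$.
We show that $x_j$ gains by rejecting in $G_{\hx_j}$.

Let $i=29$.
If $j=27$, then $x_{28}$ accepts, and $x_{27}$ heads $\hx_{28}$.
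If $j=28$, then $\hx_{26}$ is gone, so $x_{27}$ accepts and Lemma~\ref{lem:28} applies.

Let $i=30$.
If $j=29$, then $\hx_{27}$ is gone, so $x_{28}$ accepts, and $x_{29}$ heads $\hx_{28}$.
If $j=28$, then $x_{29}$ receives the offer of $\hx_{28}$ and so does not take $\hx_{29}$.
Hence $x_{28}$ gains unless she accepts $\hy_0$ before the turn of $\hx_{29}$.
She does not do so: if she rejects $\hy_0$, then $x_{29}$ is already matched or receives this offer next, and again does not take $\hx_{29}$.
\end{proof}

\subsection{Useful Lemmas}
By the conditions (L$_i$), the first firm of each ladder belongs to a source.
Let $a$ be the ladder of the first firm overall, and let $b$ be the other ladder.
The first offer goes to a source from her own firm.
All games below arise from her rejection by further moves and contractions.
We say that \emph{$a$ wins} in such a game if all sources of $a$ gain in equilibrium.
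Our goal is to show that $a$ wins after the first rejection.

A game is \emph{proper} if the sources of $a$ have so far accepted exactly the offers better than their own firms.
In a proper game, the \emph{holder} is the source of $a$ of least index who has rejected her own firm.
The sources above her have shifted, or shift by forced pairs, which we always contract.
If the leaf of $a$ already has a prize, then $a$ wins by forced pairs.
Otherwise the sources below the holder are free and head their own firms, and we have the following.
\begin{itemize}
\item If the holder gains, then $a$ wins. If she does not gain, then she takes her entry, provided that it has not approached her yet.
\item If the leaf obtains no prize, then the sources below the holder take their own firms.
\end{itemize}
In particular, if $a=y$ and $x_{29}$ collects, then $y_0$ obtains a prize but $y$ does not win.

\begin{lemma}\label{lem:fill}
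In a proper game, let $\hb_n$ be the entry of the holder.
Suppose that no $\hb_i$ with $i\ge n$ has begun its turn and that all $b_i$ with $i>n$ are free.
If the leaf of $a$ obtains no prize in equilibrium, then the holder takes $\hb_n$, and the workers $b_i$ $(i>n)$ take all the firms $\hb_i$ $(i>n)$.
\end{lemma}
\begin{proof}
These workers head their own firms, because the sources above the holder are matched.
If $b=x$, then $x_{29}$ does not collect.
As the holder takes $\hb_n$, each of them obtains some $\hb_i$ with $i>n$.
\end{proof}

\begin{lemma}\label{lem:z}
Suppose that $x_{29}$ is free and $\hx_{28}$ has not begun its turn.
If $z$ obtains $\hx_{28}$ in equilibrium, then $x_{29}$ collects.
\end{lemma}
\begin{proof}
Otherwise $x_{29}$ accepts $\hx_{29}$ before the turn of $\hx_{28}$.
At that time $\hx_{27}$ is gone, and $x_{28}$ is free, since otherwise $x_{29}$ would head $\hx_{28}$.
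But then $(\hx_{28},x_{28})$ becomes forced.
\end{proof}

\begin{lemma}\label{lem:collect}
Let $a=y$, and consider a proper game in which $\hx_{30}$ has not begun its turn and $x_{30}$ has not accepted $\hx_{11}$.
Suppose that $y_0$ obtains $\hx_{30}$ in equilibrium.
\begin{description}
\item[(a)] If $x_{29}$ collects, then $x_{28}$ is matched with $\hx_{28}$.
\item[(b)] If $x_{29}$ is free and $\hx_{28}$ has not begun its turn, then $z$ does not obtain $\hx_{28}$.
\end{description}
\end{lemma}
\begin{proof}
(a) Since $y$ does not win, the holder is not $y_0$.
Nor is she $y_2$, who would take $\hx_{30}$.
So she is $y_1$, and $x_{29}$ obtains $\hy_0$.
This firm ranks $y_1$ and $x_{28}$ above $x_{29}$.
Hence $y_1$ takes $\hx_{27}$, and $x_{28}$ is matched with $\hx_{28}$ or $\hx_{29}$.
In the latter case $x_{30}$, who heads $\hx_{30}$, would take it.

(b) Combine (a) with Lemma~\ref{lem:z}.
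\end{proof}

A proper game is \emph{ready} if one of the following holds:
\begin{description}
\item[(R1)] $z$ is matched and, if $a=y$, the firm $\hy_{28}$ is gone;
\item[(R2)] $a=y$, the list of $z$ is $\hx_{28},\hx_{30},\hy_{28}$, and the list of $\hy_{28}$ is $z,y_0$.
\end{description}
Suppose that $\hy_{28}$ takes its turn in a game of type (R2) while $x_{29}$ and $x_{30}$ are free.
If $z$ accepts, the game becomes of type (R1).
If she rejects, then $y_0$ accepts in equilibrium, and $y$ wins.
Indeed, $y_0$ could obtain $\hx_{30}$ only if $z$ obtained $\hx_{28}$, contrary to Lemma~\ref{lem:collect}(b).
We refer to this fact by saying that \emph{readiness persists}.

Ladder $b$ is \emph{open at $m$}, where $4\le m\le27$, if $b_m$ is matched, no $\hb_i$ with $i\ge m$ has begun its turn, and all $b_i$ with $i>m$ are free.
If $m=k+1$, we also require that $b_k$ is free and has $\hb_k$ as her first choice.

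\begin{lemma}\label{lem:open}
If a game is ready and $b$ is open, then $a$ wins.
\end{lemma}
\begin{proof}
Let $M$ consist of the following pairs:
\begin{itemize}
\item the shifts of all $b_i$ with $i>m$, and the pair $(\hb_k,b_k)$ if $m=k+1$;
\item the shifts of the free sources of $a$ other than the leaf;
\item in case (R1), the leaf with the top firm of $b$; in case (R2), $(\hx_{30},z)$ and $(\hy_{28},y_0)$.
\end{itemize}
By Table~\ref{tab}, for each $(p,q)\in M$, all workers above $q$ on the list of $p$ are covered by $M$.
If $a=x$, then $M$ is closed, and we are done.

Let $a=y$.
Consider the plan in which the workers covered by $M$ accept exactly their firms in $M$, and all others make equilibrium moves.
Its outcome contains $M$, and no covered worker receives an offer better than her firm in $M$.
By Lemma~\ref{lem:plan}, it suffices to justify the three acceptances that need not be of a first choice.

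\emph{The worker $z$ at $\hx_{30}$.}
If she rejects, then $y_0$ has a prize by the end of this turn.
So $y$ wins, $x_{29}$ does not collect, and $z$ does not obtain $\hx_{28}$ by Lemma~\ref{lem:z}.

\emph{The worker $y_0$ at $\hy_{28}$.}
She can obtain $\hx_{30}$ only if $z$ obtains $\hx_{28}$, which Lemma~\ref{lem:collect}(b) excludes.

\emph{The worker $x_{29}$ at $\hx_{28}$.}
We show that she does not collect after rejecting.
We may assume that $y_0$ is still free.
In case (R1), the only prize is $\hx_{30}$, so Lemma~\ref{lem:collect}(a) applies.
In case (R2), $z$ already has $\hx_{30}$ or now takes $\hx_{28}$.
(If $x_{27}$ is still free, then $\hx_{26}$ is pending, so $\hx_{27}$ and $\hx_{25}$ are gone by the ladder rule; thus she heads $\hx_{26}$ and rejects $\hx_{28}$.)
Now $y_0$ heads $\hy_{28}$, and we claim that $y$ wins.

Let the sources of $y$ keep the game proper, and let all others make equilibrium moves, until $x_{30}$ is matched or $y_0$ is offered a prize.
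By Lemma~\ref{lem:plan}, it suffices that $y$ wins from that point.
If $x_{30}$ is matched, then $y_0$ with her best remaining prize and the shifts of the other sources form a closed matching.
If $y_0$ accepts the offered prize, we are also done.
Otherwise she rejects $\hy_{28}$ while $x_{30}$ is free, and she obtains $\hx_{30}$.
If $y$ did not win, the holder would be $y_1$.
Then $x_{30}$ heads $\hx_{30}$ and must obtain $\hx_{29}$.
So $x_{29}$ collects, contrary to Lemma~\ref{lem:collect}(a).
\end{proof}

\subsection{Opening a Ladder}
A trap $(k,w)$ of $b$ \emph{fires} if $b_w$ takes $\hb_k$ or $b_{k+1}$ takes $\hb_{k-1}$.
Its \emph{key} is the earlier of $\hb_{k-1}$ and $\hb_k$.
By the ladder rule, the key precedes every $\hb_i$ with $i>k$.
Let $\hat\ell$ be the own firm of the leaf of $a$.
The leaf is \emph{timely} if $\hat\ell$ precedes the key of the trap $(20,25)$ of $b$, or if $\hat\ell<\hb_{20}$ and $\hb_{20}$ precedes both $\hb_{25}$ and $\hb_{26}$.

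\begin{lemma}\label{lem:trap}
Suppose that the key of a trap $(k,w)$ is about to take its turn, that all $b_i$ with $i\ge k$ are free, and that the trap fires in equilibrium.
\begin{description}
\item[(a)] Ladder $b$ is open at the end of this turn.
\item[(b)] If $k=15$, then the source with entry $\hb_{27}$ is free. If $k=20$, then the leaf is timely.
\end{description}
\end{lemma}
\begin{proof}
(a) Suppose that the key is $\hb_k$.
If $b_w$ takes it, then $b$ is open at $w$.
Otherwise $b_{k+1}$ takes it, or $b_k$ takes it and $b_{k+1}$ then heads her own firm.
In both cases the trap does not fire.

Suppose that the key is $\hb_{k-1}$.
If $b_{k+1}$ or $b_k$ takes it, then $b$ is open at $k+1$ or $k$.
Otherwise $b_w$ takes $\hb_k$, and so $b_k$ takes $\hb_{k+1}$, which she heads.
Having rejected $\hb_{k-1}$, the worker $b_{k+1}$ must obtain $\hb_{k+2}$.
This leaves nothing for $b_{k+2}$, who heads $\hb_{k+2}$ and no longer lists $\hb_{k+3}$, a contradiction.

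(b) By the above, $b_w$ takes $\hb_k$, or the key is $\hb_{k-1}$ and $b_{k+1}$ accepts it.
In the second case $b_{k+1}$ would stay unmatched after rejecting.
In that continuation $\hb_{k+1}$ goes to $b_k$, and hence $\hb_k$ goes to $b_w$.
So in either case there is an equilibrium play, starting within the turn of the key, in which $b_w$ accepts $\hb_k$.

Let $q$ be the source with entry $\hb_w$, and suppose that (b) fails.
Then $q$ is matched or heads her own firm at the start, so she does not take $\hb_w$ in this play.
Hence $\hb_w$ is still pending when $b_w$ accepts $\hb_k$.
As $\hb_k$ is the last choice of $b_w$, the source $q$ must take $\hb_w$ if $b_w$ rejects it.
For $k=15$ this is absurd, since $q$ is matched.

For $k=20$ it implies $\hat\ell<\hb_{20}<\hb_{25}$.
Since the leaf is not timely, $\hb_{26}<\hb_{20}$.
Thus, when $b_{25}$ answers $\hb_{20}$, the free workers among $b_3,\dots,b_{26}$ form a subordinate set: only threateners and $b_2$ share a list with them, except at $\hb_{27}$, where $b_{26}$ is last.
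Moreover, $\hb_{20}$ lists only members of this set.
By Lemma~\ref{lem:sub}, the partner of $q$ does not depend on the answer of $b_{25}$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:win}
Suppose that a game is ready, that no $\hb_i$ with $i\ge5$ has begun its turn, and that all $b_i$ with $i\ge6$ are free.
Then $a$ wins.
\end{proposition}
\begin{proof}
In each case below we follow a plan in which the sources of $a$ keep the game proper, and all moves not specified are equilibrium moves.
Readiness persists during the plan, and the acceptances of the sources are equilibrium moves.
We stop early if the leaf takes a prize, in which case $a$ wins.
By Lemma~\ref{lem:plan}, it suffices that $a$ wins in the game $G$ at the end of the plan.
Suppose that it does not.
We find a moment in the equilibrium play of $G$ at which the game is ready and $b$ is open, contrary to Lemma~\ref{lem:open}.

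\paragraph{Case 1: the leaf is timely.}
The plan runs until $\hat\ell$ is gone; it is empty if this is already so.
During the plan, $b_{27}$ rejects her last choice, and so does $x_{30}$ if $b=x$.
Lemma~\ref{lem:plan} permits this, because they head their own firms once the shifts of the sources are contracted.

In $G$, the leaf is the holder.
By Lemma~\ref{lem:fill}, she takes $\hb_{25}$, and $b_{25}$ does not obtain $\hb_{26}$.
Since $\hb_{20}$ is pending in $G$, the worker $b_{25}$ ends with $\hb_{24}$ or $\hb_{20}$.
Let $T$ be the moment just before the earlier of the turns of $\hb_{25}$ and $\hb_{26}$.
Until $T$, all $b_i$ with $i\ge26$ are free and the game is ready.

Suppose that $b_{25}$ obtains $\hb_{24}$.
If this happens before $T$, then $b$ is open at $25$ at time $T$.
Otherwise $b_{24}$ must obtain $\hb_{23}$, whose turn is before $T$ by the ladder rule, and $b$ is open at $24$ at time $T$.

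Suppose that $b_{25}$ obtains $\hb_{20}$.
If this happens before $T$, then again $b$ is open at $25$.
Otherwise, by timeliness, the key of $(20,25)$ is still pending in $G$, and Lemma~\ref{lem:trap}(a) applies.

\paragraph{Case 2: the leaf is not timely.}
The plan runs until the key of $(6,11)$ is about to take its turn.
The holder in $G$ is not the leaf.
We may assume that $b$ is not open in $G$.
Then $b_5$ is free, and either $\hb_4$ is gone, or $b_4$ is free and $\hb_3$ is gone.
In particular, $b_4$ and $b_5$ do not both shift.

\emph{Step 1: for some $n\in\{11,27\}$, the firm $\hb_n$ goes to neither $b_n$ nor $b_{n-1}$, and $b_n$ does not obtain $\hb_{n+1}$.}
The holder takes her entry, and we distinguish three cases.
\begin{itemize}
\item If she is $x_2$, take $n=27$.
\item If she is $y_1$, take $n=27$.
If $x_{27}$ obtained $\hx_{28}$, then $x_{28}$ would obtain $\hx_{29}$, so $x_{30}$ would take $\hx_{30}$ and $x_{29}$ would collect.
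Then $y_0$ would obtain $\hy_{28}$ while $z$ stays unmatched, which is impossible.
\item If she is $y_2$, then $x_{30}$ obtains $\hx_{11}$ or $\hx_{29}$.
In the first case take $n=11$; here $x_{12}$ keeps her own firm.
In the second case $x_{29}$ obtains $\hx_{28}$ or collects.
If she collects, then $y_0$ obtains $\hy_{28}$, so $z$ obtains $\hx_{28}$.
Either way $x_{28}$ must shift, and we take $n=27$.
\end{itemize}

\emph{Step 2: some trap with $k<n$ fires.}
The worker $b_n$ heads her last choice, so she takes it, which fires her trap, or she shifts.
In the latter case, let $j<n$ be the largest index such that $b_j$ does not shift.
Then $j\ge4$, and in $G$ the worker $b_j$ is free and $\hb_j$ is pending.
As $\hb_j$ goes to $b_{j+1}$, the worker $b_j$ is matched elsewhere.
The firms $\hb_{j+1},\dots,\hb_n$ go to other workers.
By Table~\ref{tab}, the only possibility left is that her match fires a trap.

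\emph{Step 3.}
Let $(k,w)$ be the firing trap with the least $k$.
We check that all $b_i$ with $i\ge k$ are free when its key takes its turn.
By the ladder rule, such a worker could have been matched only in three ways.
The first is by firing a lower trap, which is excluded.
The second is that $x_{30}$ takes $\hx_{11}$; but then $k=6$ by Steps 1 and 2, and the key precedes $\hx_{11}$.
The third is that $x_{28}$ or $x_{29}$ takes $\hy_0$ or $\hy_1$; but $\hy_0$ comes after all three keys, and until then $y_2$ would take $\hy_1$ first.

By Lemma~\ref{lem:trap}, we have $k\ne20$, and $b$ is open after the turn of the key.
If $k=6$, this is the first turn of $G$.
If $k=15$, then the source with entry $\hb_{27}$ is still free, and neither $\hat\ell$ nor any entry has had its turn.
So no source of $a$ has accepted her own firm or her entry.
As readiness persists, the game is still ready.
\end{proof}

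\subsection{Correctness}
It remains to reach a ready game from the start.

\begin{claim}\label{cl:y}
If $a=y$, then $y$ wins after the first rejection.
\end{claim}
\begin{proof}
Consider the plan in which each $y_i$ with $i\ge1$ accepts exactly $\hy_{i-1}$, the leaf $y_0$ rejects $\hy_0$, and all other moves are equilibrium moves.
It ends after the turn of the first firm $\hx_j$ of ladder $x$, where $j\in\{1,2\}$.
Before that turn, $x_1$ and $x_2$ head their own firms and reject their entries.

We first show that no equilibrium play starting within the plan has the following outcome:
\begin{equation}
\text{$x_1$ obtains $\hy_{28}$, $x_2$ obtains $\hx_1$, and $z$ is matched.}\label{eq:bad}
\end{equation}
If $z$ obtains $\hx_{30}$, then $y_0$ obtains no prize, which contradicts Lemma~\ref{lem:fill}.
If $z$ obtains $\hx_{28}$, then $x_{29}$ collects by Lemma~\ref{lem:z}.
So $y_0$ obtains $\hx_{30}$, which contradicts Lemma~\ref{lem:collect}(b).

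If $\hy_{28}$ approaches $z$ during the plan, she accepts.
Otherwise $x_1$ would take it and $x_2$ would shift, giving~\eqref{eq:bad}.
Likewise $x_j$ accepts $\hx_j$.
Otherwise both $x_1$ and $x_2$ would gain, and $z$, who is above $x_1$ at $\hy_{28}$, would be matched.

At the end of the plan, suppose first that $j=1$ or $\hy_{28}$ is gone.
Then the other source of $x$ forms a forced pair with her own firm.
After its contraction, the shifts of the free workers $y_i$ $(i\ge3)$ form a closed matching.
Otherwise, these shifts together with $(\hy_{28},x_1)$ and $(\hx_1,z)$ form a closed matching.
In both cases we contract it and obtain a ready game.
It is of type (R2) if $j=1$ and $\hy_{28}$ is pending, and of type (R1) otherwise.
By Proposition~\ref{prop:win}, $y$ wins.
All $y_i$ with $i\ge3$ shift, so Lemma~\ref{lem:plan} applies.
\end{proof}

\begin{claim}\label{cl:x}
If $a=x$, then $x$ wins after the first rejection.
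\end{claim}
\begin{proof}
We may delete the pair $(\hx_1,z)$ by Lemma~\ref{lem:prune}.
Indeed, in a sound play that matches it, $x_2$ has accepted $\hy_{27}$ before the turn of $\hx_1$.
At that time $x_1$ is free, since otherwise $x_2$ would head $\hx_1$.
From then on $(\hy_{28},y_{28})$ is forced while $\hy_{28}$ is pending, and so $(\hx_1,x_1)$ is forced.
Thus $x_1$ takes $\hx_1$, a contradiction.

Consider the plan in which each $x_i$ with $i\ge2$ accepts exactly $\hx_{i-1}$, except that $x_{29}$ answers $\hx_{28}$ by her equilibrium move.
The leaf $x_1$ rejects $\hx_1$, and all other moves are equilibrium moves.
The plan ends just before the turn of the first firm $\hy_j$ of ladder $y$.
If $x_{29}$ rejects $\hx_{28}$ before then, it ends after the turn of $\hx_{28}$ instead.
Let $G$ be the game at its end.

During the plan, the sources of $y$ reject their entries, and $z$ accepts any offer.
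Indeed, $\hx_{28}$ is her first choice.
If she rejected $\hx_{30}$, then $y_0$ would take it and $y_1,y_2$ would shift, so $z$ would not obtain $\hx_{28}$ by Lemma~\ref{lem:z}.

\emph{If $z$ is free in $G$, then $y_j$ accepts $\hy_j$.}
Otherwise all sources of $y$ gain.
Then $x_{29}$ does not collect, and $z$ does not obtain $\hx_{28}$.
As $z$ is above $y_0$ at both prizes, these two workers take both prizes.
So $x_1$ obtains no prize, which contradicts Lemma~\ref{lem:fill}.

\paragraph{Case 1: $\hx_{28}$ and $\hx_{30}$ are both pending in $G$.}
Then $z$ is free, so $y_j$ accepts, and the sources above her take their own firms by forced pairs.
If $j=0$, the shifts of the free workers $x_i$ $(i\ge3)$ form a closed matching, after which $(\hx_{30},z)$ is forced.
If $j\ge1$, we obtain a closed matching from these shifts by replacing that of $x_{29}$ with
\[(\hy_{j-1},x_{29}),\quad(\hx_{28},z),\quad(\hx_{30},y_0),\quad\text{and, if $j=2$,}\quad(\hy_0,y_1).\]
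After contraction the game is of type (R1), so $x$ wins by Proposition~\ref{prop:win}, and Lemma~\ref{lem:plan} applies.

\paragraph{Case 2: $\hx_{28}$ or $\hx_{30}$ is gone in $G$.}
If $z$ is free, then $x_{29}$ has shifted and $y_j$ accepts.
Forced pairs then match $y_2$ with her own firm, $x_{30}$ with $\hx_{29}$, and $z$ with $\hx_{30}$.
So, whether or not $z$ is free, we reach a game of type (R1), and $x$ wins in $G$ by Proposition~\ref{prop:win}.
To apply Lemma~\ref{lem:plan}, we must still justify the rejections of $x_3,\dots,x_{30}$.
\begin{itemize}
\item The worker $x_{29}$ has received the offer of $\hx_{28}$ or heads it, so she gains.
\item The worker $x_{28}$ has shifted, or she gains by Lemma~\ref{lem:28}.
\item The worker $x_{30}$ has shifted or shifts by a forced pair, unless $x_{29}$ has rejected $\hx_{28}$ while $\hx_{29}$ is pending.
In that case $\hx_{30}$ is pending, so $x_{30}$ has rejected at most $\hx_{11}$.
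Moreover $x_{29}$ collects, so $y_2$ does not gain.
Hence, throughout the equilibrium play of $G$, the worker $y_2$ heads $\hy_2$ or is matched with it.
Therefore $x_{30}$ does not accept $\hx_{11}$, and she ends with $\hx_{30}$ or better.
\item Let $S$ be the set of free workers among $x_3,\dots,x_{27}$.
By the ladder rule, $\hx_{26}$ and $\hx_{27}$ are not both pending, so $x_{27}$ is matched if $\hx_{27}$ is pending.
Also, $z$ is matched if $\hx_{28}$ is pending.
Hence $S$ is subordinate in $G$.
Outside $S$, only $y_0$ and $x_{30}$ list a firm $\hx_{i-1}$ with $x_i\in S$, and neither takes such a firm.
By Lemmas~\ref{lem:sub} and~\ref{lem:closed}, all members of $S$ shift.\qedhere
\end{itemize}
\end{proof}

By Claims~\ref{cl:y} and~\ref{cl:x}, the worker who receives the first offer gains by rejecting it.
This contradicts the assumption that the outcome is $\mu$.
Together with Lemma~\ref{lem:unique}, it proves Theorem~\ref{thm:negative}, and hence Theorem~\ref{thm:main}.

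We close with two remarks.
The schedule of~\cite[Section~5.1]{KYY} can be arranged as two passes over the firms, so two hiring seasons per firm always suffice; by Theorem~\ref{thm:negative}, this number is optimal.
We do not know the size of a smallest counterexample, or the complexity of deciding whether a given instance admits a position order with a stable outcome.

\end{document}
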